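# The sharp time scale for Benjamin–Ono soliton dynamics in a slowly varying potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Benjamin–Ono equation with potential $W(hx)$, $W\in C_c^\infty$, the soliton approximation was known up to a small multiple of the Ehrenfest time $h^{-1}\log(1/h)$. We extend it to times of order $h^{-1}\log^2(1/h)/\log\log(1/h)$. We prove that this order is optimal, even for exact soliton data. For $W\ge0$ we reach the polynomially longer time $h^{-5/4}$.

## 1. Introduction

Let $D=|\partial_x|$, let $W\in C_c^\infty(\mathbb R)$ be real, and consider
$$u_t=\partial_x\big(Du+Vu-\tfrac12u^2\big),\qquad V(x)=W(hx),\quad 0<h\ll1.\tag{1}$$
The solitons are $Q_{a,c}(x)=4c/(1+c^2(x-a)^2)$. We assume
$$u_0\in H^1,\qquad \|u_0-Q_{0,1}\|_{H^{1/2}}\le h^{3/2}.\tag{2}$$
The *reference orbit* solves
$$\bar A'=\bar C-W(\bar A),\qquad \bar C'=\bar CW'(\bar A),\qquad (\bar A,\bar C)(0)=(0,1).$$
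This is the Hamiltonian flow of $\mathcal H(A,C)=\frac12C^2-CW(A)$. Put $\bar a(t)=\bar A(ht)/h$ and $\bar c(t)=\bar C(ht)$.

**Known results.** Zhang [Z] proved that
$$\|u(t)-Q_{a(t),c(t)}\|_{H^{1/2}}\lesssim h^{3/2}e^{\mu ht}\quad\text{for }0\le t\le (4\mu h)^{-1}\log(1/h),$$
as long as $\frac12\le\bar c\le2$. The best result I know of is due to Holmer and Zhang [HZ]. They obtain the same bound on the same interval, with $(a,c)$ solving an explicit ODE. The same logarithmic time appears for NLS [HZw], KdV [H] and gray solitons [HM]. Muñoz [M] obtained global results for a different model, gKdV in a monotone medium.

**New results.** Set
$$\ell=\log(1/h),\qquad T_h=\frac{\ell^2}{h\log\ell}.$$
We assume $W(0)\ne\frac12$, that is, $\mathcal H(0,1)\neq0$. If $W(0)=\frac12$, then $\bar C=2W(\bar A)\to0$, so the soliton degenerates and the theorems of [Z, HZ] stop at $t=O(1/h)$.

**Theorem 1.** *Let $W(0)\neq\frac12$. There are $C,\mu>0$ such that the following holds for all small $h$ and all data (2). On $0\le t\le T_h/(5\mu)$ there are $C^1$ parameters $a(t)$ and $c(t)\in[C^{-1},C]$ with*
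$$n(t):=\|u(t)-Q_{a(t),c(t)}\|_{H^{1/2}}\le C\min\big\{h^{3/2}e^{\mu ht},\ \ell^5h^{1-\mu t/T_h}\big\},\tag{3}$$
$$\begin{gathered}\Big|\dot a-c+W(ha)-\frac{h^2W''(ha)}{2c^2}\Big|+|\dot c-hcW'(ha)|\le C(h^3+n^2),\\ |\mathcal H(ha,c)-\mathcal H(0,1)|\le C(h^2+n^2).\end{gathered}\tag{4}$$
*If $W(0)<\frac12$, or if the reference orbit is periodic and nonconstant, then also*
$$\|u(t)-Q_{\bar a(t),\bar c(t)}\|_{H^{1/2}}\le C\ell^{14}h^{1-2\mu t/T_h}.$$

In particular, the error is $h^{1-o(1)}$ or smaller on every fixed multiple of the Ehrenfest time. The next theorem shows that $T_h$ cannot be replaced by any longer scale.

**Theorem 2.** *Let $\operatorname{supp}W\subset(-\infty,-1)$ and $X_1<X_2<X_3$. Suppose that $W<0$ on $(X_1,X_2)$ and $W>0$ on $(X_2,X_3)$. Suppose that $W$ equals $X_1-X$, $X-X_2$ and $(X-X_3)^2$ near $X_1$, $X_2$ and $X_3$, respectively. Let $S=\int_{X_1}^{X_2}|W|$ and $\theta>\frac34$. For all small $h$ with $\cos(S/h)\le-\frac12$, the solution with $u_0=Q_{0,1}$ satisfies*
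$$\sup_{0\le t\le 2T_h}\ \inf_{a\in\mathbb R,\,c>0}\|u(t)-Q_{a,c}\|_{L^2}>h^\theta .$$

Thus, for $\frac34<\theta<1$, the exit time from the $h^\theta$-neighbourhood of the solitons is $\gtrsim T_h$ under the hypotheses of Theorem 1, and it is $\asymp T_h$ in these examples. The instability comes from the negative well. Without one, the approximation lasts much longer.

**Theorem 3.** *Let $W\ge0$ and $W(0)\ne\frac12$. For small $h$ and data (2), the parameters exist and satisfy (4) on $0\le t\le h^{-5/4}$, and there $n(t)\le Ch^{3/2}(1+ht)^2$.*

I do not claim that the exponents in Theorem 3 are optimal.

**Method.** The potential can raise the frequency of the radiation exponentially fast, and this raises its energy. We therefore estimate the wave action $\|(h+D)^{-1/2}\eta\|_{L^2}^2$ of the remainder $\eta$. We identify it, up to small errors, with a conserved quantity of the free equation, evaluated in the spectral gap between the soliton and the radiation (§3). To leading order, the potential changes it only through frequencies $\lesssim h$. Over a time $\asymp\ell/h$, these frequencies grow by at most a power of $\ell$ (§4). Iteration gives $T_h$.

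The conserved quantity is the generating function $\beta$ studied in [KLV]. It was applied to a different perturbation of the equation in [CFLOP]. The mechanism in Theorem 2 is an analogue of the "black hole laser" of Corley and Jacobson [CJ]. Theorem 3 uses weighted monotonicity in the spirit of Martel–Merle and Kenig–Martel [KM].

## 2. Modulation and energy

We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\int f\bar g$, $\|f\|_{H^k}=\|(1+D)^kf\|$ and $s=ht$. Constants are independent of $h$ and $t$.

**Solutions.** By [J, Theorem 1.1], equation (1) is locally well posed in $H^1$, with a lifespan depending on the norm, and $H^1$ solutions are limits of $H^2$ solutions. So it suffices to prove our estimates for $H^2$ solutions.

Solutions are global. Indeed, $\frac d{dt}\|u\|^2=\int V'u^2$, and
$$E(u)=\int\big(\tfrac12uDu+\tfrac12Vu^2-\tfrac16u^3\big)$$
is conserved. This bounds the $H^{1/2}$ norm on bounded intervals. The $H^1$-level invariant of the free equation then has derivative $O\big((1+\|u\|_\infty)(1+\|u\|_{H^1}^2)\big)$. The Brezis–Gallouet inequality excludes blow-up.

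**Decomposition.** Suppose $u$ is $L^2$-close to a soliton with speed in a compact interval $J\subset(0,\infty)$. As in [Z], the implicit function theorem gives unique nearby parameters, $C^1$ in time, such that
$$u(t,a+y)=Q(y)+\eta(t,y),\qquad Q=Q_{0,c},\qquad\langle\eta,Q\rangle=\langle\eta,yQ\rangle=0.\tag{5}$$
The adjustment of the parameters is bounded by a constant times the $L^2$ distance. In particular, $|a(0)|+|c(0)-1|+n(0)\lesssim h^{3/2}$.

Put $A=ha$, $v(y)=W(A+hy)$, $p=v-v(0)$ and $L=D+c-Q$. Recall that $(D+c)Q=\frac12Q^2$ and
$$LQ'=0,\quad L(yQ)'=-cQ,\quad c\,\partial_cQ=(yQ)',\quad\|Q\|^2=8\pi c,\quad y^2Q=\tfrac4c-\tfrac1{c^2}Q.$$
Write $p-v'(0)y=h^2y^2\Omega(hy)$. Then $\Omega(0)=\frac12W''(A)$. Uniformly in $A$, we have $|\Omega(X)|\lesssim\langle X\rangle^{-1}$ and $|\Omega'(X)|+|\Omega''(X)|\lesssim\langle X\rangle^{-2}$. Set
$$\alpha=\dot a-c+v(0),\qquad\alpha_1=\alpha-h^2\Omega(0)/c^2,\qquad\sigma=\dot c/c-v'(0).$$
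Substitution in (1) gives
$$\eta_t=\partial_y\big[(L+p+\alpha)\eta-\tfrac12\eta^2\big]+\alpha_1Q'-\sigma(yQ)'+f,\tag{6}$$
where
$$f=\partial_y[(p-v'(0)y)Q]+\frac{h^2\Omega(0)}{c^2}Q'=h^2\partial_y\Big[\frac4c\Omega(hy)-\frac{\Omega(hy)-\Omega(0)}{c^2}Q\Big].$$
Consequently
$$|f|\lesssim h^3\langle hy\rangle^{-2},\qquad\|f\|_{L^1}\lesssim h^2,\qquad\|f\|\lesssim h^{5/2},\qquad\|f_y\|\lesssim h^3.$$

**Lemma 4.** *Let $c\in J$, let $\|\eta\|$ be small, and put $\tilde c=\|u\|^2/8\pi=c+\|\eta\|^2/8\pi$. Then*
$$|\alpha_1|+|\sigma|\lesssim h^3+\|\eta\|^2,\tag{7}$$
$$\Big|\frac{dA}{ds}-\tilde c+W(A)\Big|+\Big|\frac{d\tilde c}{ds}-\tilde cW'(A)\Big|\lesssim h^2+\|\eta\|^2.\tag{8}$$
*If $n\le1$, then also*
$$E(u)=-4\pi\mathcal H(A,\tilde c)+\tfrac12\|D^{1/2}\eta\|^2+O(h^2+\|\eta\|^2).\tag{9}$$

*Proof.* Let $G\in\{Q,yQ\}$. By (5), $\langle L\eta,G'\rangle=0$ and $\langle\eta,c\,\partial_cG\rangle=\langle\eta,yG'\rangle$. Differentiating $\langle\eta,G\rangle=0$ therefore gives
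$$\langle\sigma(yQ)'-\alpha_1Q',G\rangle=\langle\eta,(\sigma y-\alpha-h^2y^2\Omega(hy))G'\rangle+\tfrac12\langle\eta^2,G'\rangle+\langle f,G\rangle.$$
The left side equals $4\pi c\sigma$ for $G=Q$ and $4\pi c\alpha_1$ for $G=yQ$. On the right, $\|h^2y^2\Omega(hy)G'\|\lesssim h^{3/2}$ and $|\langle f,G\rangle|\lesssim h^3$. For $G=yQ$, the last bound uses oddness and $|\Omega'(X)-\Omega'(-X)|\lesssim\min(|X|,X^{-2})$. This proves (7) and the first half of (8).

For the second half, expand $8\pi\dot{\tilde c}=\int v'(Q+\eta)^2$. Parity gives $\int v'Q^2=8\pi cv'(0)+O(h^3)$, and (5) gives $\int v'Q\eta=O(h^2\|\eta\|)$.

For (9), expand $E$ about the soliton. The constant term is $-2\pi c^2+4\pi cW(A)+O(h^2)$. By (5), the linear term is $\langle h^2y^2\Omega(hy)Q,\eta\rangle=O(h^{3/2}\|\eta\|)$. Finally, $\int|\eta|^3\lesssim n\|\eta\|^2$. ∎

Estimate (7), identity (9) and conservation of $E$ give (4).

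Since $\mathcal H(0,1)\ne0$, we can choose $J$ whose interior contains every $C>0$ such that $|\mathcal H(A,C)-\mathcal H(0,1)|\le\frac12|\mathcal H(0,1)|$ for some $A$. Call $[0,T]$ *admissible* if $c\in J$ and $n\le h^{3/4}$ on it. By (4), $c$ cannot reach $\partial J$, so only the bound on $n$ needs to be propagated. In §§3, 4 and 6 we work on an admissible interval.

By (8), $|\frac d{ds}\mathcal H(A,\tilde c)|\lesssim h^2+\|\eta\|^2$. Hence (9) gives, for $s_0\le s$,
$$n(s)^2\lesssim n(s_0)^2+h^2+\|\eta(s)\|^2+\int_{s_0}^s(h^2+\|\eta\|^2)\,ds'.\tag{10}$$

## 3. The wave action

Define $|k|_j=\|h^{-1}k(\cdot/h)\|_{H^{-j}}$. Note that $|k|_2\lesssim\|\hat k\|_\infty\lesssim\|k\|_{L^1}$. Put
$$\nu=|\eta|_{1/2}=\|(h+D)^{-1/2}\eta\|,\qquad\lambda=|\eta|_1=h^{1/2}\|(h+D)^{-1}\eta\|,\qquad N=h+\nu+n.$$
Then $\|\eta\|^2\le\nu n$ and $N(0)\lesssim h$.

**Proposition 5.** *There is a function $\mathcal A(s)$ such that*
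$$\mathcal A=\tfrac18\nu^2+O(h^{1/4}N^2),\qquad\Big|\frac{d\mathcal A}{ds}\Big|\lesssim\lambda^2+h^{1/2}N^2+\ell^{3/2}hN.$$

*Proof.* Let $\Pi$ and $\Pi_-$ be the projections onto positive and negative frequencies, and let $L^2_+=\Pi L^2$. Put $q=u/2$, so that $q_t=\partial(Dq-q^2)+\partial(Vq)$. The Lax operator $T_qk=-ik'-\Pi(qk)$ is self-adjoint and bounded below on $L_+^2$.

We use the following fact from [KLV]. For large $\kappa$, the quantity $\langle(T_q+\kappa)^{-1}\Pi q,\Pi q\rangle$ is conserved by the flow $q_t=\partial(Dq-q^2)$. Its derivative along that vector field is analytic in $\kappa$, and the resolvent set of $T_q$ is connected. So this derivative vanishes whenever $-\kappa$ is in the resolvent set. We take $\kappa=h$ and write
$$m=(T_q+h)^{-1}\Pi q,\qquad\beta=\langle m,\Pi q\rangle.$$

*Step 1: the resolvent.* In the variable $y$ we have $q=R+\zeta$, with $R=Q/2$ and $\zeta=\eta/2$. Set
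$$\psi=\frac1{cy+i},\qquad\Theta=\frac{cy-i}{cy+i}=1-2i\psi.$$
Direct computation gives $\Pi R=ic\psi$, $R\Theta=2c\psi^2$, $-i\Theta'=R\Theta$ and $\Theta\bar\psi=\psi$. These yield the known diagonalization (cf. [S])
$$L^2_+=\mathbb C\psi\oplus\Theta L^2_+,\qquad T_R\psi=-\tfrac c2\psi,\qquad T_R(\Theta k)=\Theta Dk.\tag{11}$$
The conditions (5) say exactly that $\int\zeta\psi=0$.

Let $\|k\|_\pm=\||T_R+h|^{\pm1/2}k\|$. By (11) and Sobolev embedding,
$$\|k\|\lesssim h^{-1/2}\|k\|_+,\qquad\|k\|_{L^4}\lesssim h^{-1/4}\|k\|_+.$$
Hence $|\langle\zeta k_1,k_2\rangle|\lesssim h^{1/4}\|k_1\|_+\|k_2\|_+$. A Neumann series shows that $T_q+h$ is invertible, with
$$\|(T_q+h)^{-1}k-(T_R+h)^{-1}k\|_+\lesssim h^{1/4}\|k\|_-.\tag{12}$$

*Step 2: expansion of $\beta$.* Let $\rho=\rho(c)=c/(c-2h)$ and
$$m_0=(T_R+h)^{-1}\Pi R=-2i\rho\psi=\rho(\Theta-1).$$
Then $m_1=m-m_0$ solves $(T_q+h)m_1=f_1$, where $f_1=\Pi(\zeta(1+m_0))$. We have
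$$\langle f_1,\psi\rangle=\int\zeta\big((1-\rho)\bar\psi+\rho\psi\big)=0.$$
So $f_1\in\Theta L^2_+$, and
$$f_1=\Theta\,\Pi\big(\zeta(\rho+(1-\rho)\bar\Theta)\big)=\Theta\Pi\zeta+O_{L^2}(hn).$$
Put $k_0=(D+h)^{-1}\Pi\zeta$. By (12),
$$\|m_1-\Theta k_0\|_+\lesssim h^{1/4}N,\qquad\|m_1\|_+\lesssim N,\qquad h^{1/2}\|m_1\|\lesssim\lambda+h^{1/4}N.\tag{13}$$
Since $\Pi q=(T_q+h)m_0+f_1$ and $\int\zeta m_0=\langle f_1,m_0\rangle=0$, we get
$$\beta=\langle m_0,\Pi R\rangle+\langle m_1,f_1\rangle=-2\pi\rho(c)+\tfrac18\nu^2+O(h^{1/4}N^2).$$
Define $\mathcal A=\beta+2\pi\rho(\tilde c)$. The first claim follows, because $\rho(\tilde c)-\rho(c)=O(hn^2)$.

*Step 3: an exact identity.* The gradient of $\beta$ with respect to $q$ is $|1+m|^2-1$, and only $\partial(Vq)$ contributes to $\dot\beta$. Thus $\dot\beta=-2\operatorname{Re}\int vq(1+m)\bar m'$. The equation for $m$ reads
$$q(1+m)=-im'+hm+r,\qquad r=\Pi_-(q(1+m)).$$
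Therefore
$$\dot\beta=h\int v'|m|^2-2\operatorname{Re}\int vr\,\bar m'.\tag{14}$$

*Step 4: the first term of (14).* Since $|v'-v'(0)|\lesssim h\min(h|y|,1)$,
$$h\int v'|m_0|^2=4\pi h\rho^2v'(0)/c+O(h^3\ell).$$
By (8), the main term cancels against $\frac d{dt}2\pi\rho(\tilde c)$, up to $O(h^2N^2)$.

The function $v'$ is supported in an interval of length $O(1/h)$. So $\|v'm_0\|_{L^1}\lesssim h\ell$ and $\|v'm_0\|\lesssim h$. By (11), $\|\Pi k\|_-\lesssim\|k\|+\ell^{1/2}\|k\|_{L^1}$. Together with (13), this gives
$$h|\langle v'm_0,m_1\rangle|\lesssim h^2\ell^{3/2}N,\qquad h\int|v'||m_1|^2\lesssim h(\lambda^2+h^{1/2}N^2).$$

*Step 5: the second term of (14).* If $\xi<0<\xi'$, then $|\hat W(\xi'-\xi)|\lesssim\langle\xi\rangle^{-3}\langle\xi'\rangle^{-3}$. After rescaling, this gives
$$\Big|\int vr\,\bar m'\Big|\lesssim h\,|r|_2\,|m'|_2.$$
Because $\hat m_0$ is bounded,
$$|m'|_2\lesssim h+h^{1/2}\|m_1\|\lesssim h+\lambda+h^{1/4}N.$$
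Because $\Pi_-(R\Theta)=0$,
$$r=\Pi_-\big[(1-\rho)R+\zeta+\zeta m_0+Rm_1+\zeta m_1\big].$$
The first two terms contribute $O(h+\lambda)$ to $|r|_2$. We treat the other three in turn.

- Since $\int\zeta\psi=0$, we have $|\widehat{\zeta m_0}(\xi)|\lesssim n\|(e^{-i\xi y}-1)\psi\|\lesssim n|\xi|^{1/2}$. So $|\zeta m_0|_2\lesssim h^{1/2}n$.
- The map $k\mapsto\Pi_-(Rk)$ vanishes on $\Theta L^2_+$. By (13), the $\psi$-component of $m_1$ is $O(h^{1/4}N)$.
- We have $\|\zeta m_1\|_{L^1}\lesssim nh^{-1/2}N\le h^{1/4}N$.

Thus $|r|_2\lesssim h+\lambda+h^{1/4}N$. Adding Steps 4 and 5 and dividing by $h$ proves the second claim. ∎

## 4. Low frequencies and proof of Theorem 1

For an interval $[s_0,s_1]$, write $N_0=N(s_0)$, and let a star denote the supremum over the interval.

**Lemma 6.** *There is $\delta\in(0,1)$ such that, if $s_1-s_0\le\delta\ell$, then $\lambda(s_1)\lesssim\ell N_0+h^{1/32}N^*$.*

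*Proof.* By duality, it suffices to bound $\langle\eta,\Psi(A+hy)\rangle$ at time $s_1$, for real $\Psi$ with $\|\Psi\|_{H^1}\le1$. The frequencies of $\Psi$ above $h^{-1/16}$ contribute $O(h^{1/32}\nu(s_1))$. So we may assume $\|\Psi\|_{H^3}\lesssim h^{-1/8}$.

Solve $\Phi_s=W\Phi_X$ with $\Phi(s_1)=\Psi$. Then $\Phi(s)$ is the composition of $\Psi$ with an increasing diffeomorphism, which is the identity outside a fixed bounded interval. For small $\delta$,
$$\|\Phi\|_\infty\lesssim1,\qquad\|\Phi\|_{H^3}\lesssim e^{C\delta\ell}h^{-1/8}\le h^{-3/16}.$$
Composition preserves total variation. Hence $\Phi-\Psi$ has uniformly bounded support and variation, and its Fourier transform is $O(\langle\xi\rangle^{-1})$. Use this bound for $|\xi|\le1/h$ and the $H^3$ bound for $|\xi|>1/h$. We obtain
$$\|\Phi(s)\|_{H^{1/2}}\lesssim\ell^{1/2}.\tag{15}$$

Let $\phi=\Phi(s,A+hy)$, so that $\phi_t=(c+p+\alpha)\phi_y$. By (6),
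$$\frac d{dt}\langle\eta,\phi\rangle=\big\langle-D\eta+Q\eta+\tfrac12\eta^2-\alpha_1Q+\sigma yQ,\phi_y\big\rangle+\langle f,\phi\rangle.$$
By (5), $\langle Q\eta,\phi_y\rangle=\langle Q\eta,\phi_y-\phi_y(0)\rangle=O(h^2n\|\Phi\|_{H^3})$. For the other terms use (7) and
$$\|D\phi_y\|=h^{3/2}\|\Phi''\|,\qquad\|\phi_y\|=h^{1/2}\|\Phi'\|,\qquad\|\phi_y\|_\infty=h\|\Phi'\|_\infty.$$
This gives
$$\Big|\frac d{ds}\langle\eta,\phi\rangle\Big|\lesssim h+(h^{1/2}n+h^{-1/2}n^2+h^{5/2})\|\Phi\|_{H^3}\lesssim h+h^{1/16}N.$$
By (15), $|\langle\eta,\phi\rangle(s_0)|\lesssim\ell^{1/2}\nu(s_0)$. Integration finishes the proof. ∎

*Proof of Theorem 1.* Let $s_1-s_0\le\delta\ell$. Proposition 5 and Lemma 6 give
$$(\nu^*)^2\lesssim\ell^3N_0^2+\ell h^{1/16}(N^*)^2+\ell^{5/2}N_0N^*.$$
From (10) and $\|\eta\|^2\le\nu n$ we get $N^*\lesssim\ell(N_0+\nu^*)$. Combining the two inequalities and absorbing gives $N^*\lesssim\ell^{9/2}N_0$. So $N^*\le\ell^5N_0$ for small $h$. Iteration yields
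$$N(s)\lesssim h\,\ell^{5(1+s/(\delta\ell))}\le\ell^5h^{1-\mu t/T_h}\qquad\text{for }\mu\ge5/\delta.$$
For $t\le T_h/(5\mu)$ the right side is at most $\ell^5h^{4/5}\ll h^{3/4}$. By continuity, this whole interval is admissible. This proves (4) and the second bound in (3). The first bound is the estimate of [Z]; in (22) below we prove it on every admissible interval.

For the last assertion, let $\epsilon=\ell^{10}h^{2-2\mu t/T_h}$. By (8), up to time $t$ the pair $(A,\tilde c)$ solves the reference system with error $O(\epsilon)$, and its initial error is $O(h^{3/2})$. We must compare $a=A/h$ with $\bar a$, so the initial error needs separate attention.

Let $(A^\circ,C^\circ)$ be the exact orbit of the reference system starting from $(A,\tilde c)(0)$. We claim that
$$|A-A^\circ|+|\tilde c-C^\circ|\lesssim(1+s)^2\epsilon.$$
If $W(0)<\frac12$, then $\mathcal H>0$ and $C-W(A)=\sqrt{W(A)^2+2\mathcal H}$ is bounded below. Both orbits leave $\operatorname{supp}W$ in bounded slow time. Gronwall's inequality applies until then, and afterwards the system is $A'=C$, $C'=0$. Near a nonconstant periodic orbit, use action–angle variables: the action error is $O((1+s)\epsilon)$ and the angle error is $O((1+s)^2\epsilon)$. This proves the claim. Since $1+s\le\ell^2$, it follows that
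$$\|u(t)-Q_{A^\circ(ht)/h,\,C^\circ(ht)}\|_{H^{1/2}}\lesssim\ell^{14}h^{1-2\mu t/T_h}.$$
For $u_0=Q_{0,1}$ the orbit $(A^\circ,C^\circ)$ starts at $(0,1)$. **For general data (2), the pair $(\bar a,\bar c)$ in the last assertion of Theorem 1 must be taken from this fitted orbit**, which starts at $(ha(0),\|u_0\|^2/8\pi)$. The adjustment is necessary even for $W=0$: changing $c(0)$ by $h^{3/2}$ moves the soliton by $h^{1/2}$ at time $1/h$. ∎

## 5. Proof of Theorem 2

In this section $O^*$ denotes a bound up to a fixed power of $\ell$. We first construct an approximate growing mode of the adjoint linear equation.

**Lemma 7.** *Under the hypotheses of Theorem 2, there is a number $g$ with $0.4\le g\ell/\log\ell\le0.6$, a real smooth function $\Phi$, and a function $\Phi_0\ge0$ with $\int\Phi_0\gtrsim1$. Both functions are supported in a fixed compact subset of $(-\infty,-1)$, and*
$$\|(hD+W)\Phi'+g\Phi\|=O^*(h),\qquad\|\Phi-\Phi_0\|_{L^1}=O^*(h^{1/2}),$$
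$$\|\Phi\|_\infty=O^*(1),\qquad\|\Phi'\|_\infty=O^*(h^{-1/2}).$$

*Proof.* For $g$ in this range, both $1/g$ and $h^{-g}$ are $O^*(1)$. On positive frequencies, the operator $(hD+W)\partial+g$ equals $\mathcal P=-ih\partial^2+W\partial+g$.

*Local solutions.* For $0<|z|\le\frac14$, let
$$P_z(Y)=\int_0^\infty\xi^{z-1}e^{iY\xi+i\xi^2/2}d\xi=e^{i\pi z/4}\,\Gamma(z)\,e^{w^2/4}\,\mathsf D_{-z}(w),\qquad w=e^{-i\pi/4}Y.$$
The integral is a finite part when $z<0$, and $\mathsf D$ is the parabolic cylinder function. The classical asymptotic and connection formulas [WW, §16.5] give, for $|Y|\ge1$,
$$P_z(Y)=\Gamma(z)e^{i\pi z\operatorname{sgn}(Y)/2}|Y|^{-z}(1+r_1)+1_{Y<0}\sqrt{2\pi}\,e^{i\pi/4}|Y|^{z-1}e^{-iY^2/2}(1+r_2).\tag{16}$$
Here $r_j^{(k)}(Y)=O(|Y|^{-2-k})$, uniformly in $z$. Integration by parts gives $-iP_z''+YP_z'+zP_z=0$. Therefore
$$U_1=h^{g/2}\,\overline{P_{-g}\big((X_1-X)/\sqrt h\big)},\qquad U_2=h^{-g/2}P_g\big((X-X_2)/\sqrt h\big)$$
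satisfy $\mathcal PU_j=0$ near $X_j$. Their Fourier transforms are supported in $[0,\infty)$.

*Solutions in the well.* On $I=(X_1,X_2)$, let $\tau$ be the primitive of $1/W$ that equals $-\log(X-X_1)$ near $X_1$. Near $X_2$ it equals $\log(X_2-X)+\tau_0$, for a constant $\tau_0$. Put
$$\Sigma=\int_{X_1}^X|W|,\qquad U_0=1_I\sqrt{2\pi h}\,|W|^{-1}e^{g\tau}e^{i\Sigma/h}.$$
For any amplitude $b$ on $I$,
$$\mathcal P(be^{i\Sigma/h})=\big(gb-(Wb)'-ihb''\big)e^{i\Sigma/h}.\tag{17}$$
So $\mathcal PU_0=O(h^{3/2})$ on compact subsets of $I$.

Let $d=|X-X_j|$, and let $\pm$ be the sign of $X-X_j$. On compact subsets of a small punctured neighbourhood of $X_j$, formula (16) gives
$$\begin{aligned}U_1&=\Gamma(-g)e^{\mp i\pi g/2}d^{\,g}+e^{-i\pi/4}h^gU_0+\mathrm{err},\\ U_2&=\Gamma(g)e^{\pm i\pi g/2}d^{-g}+e^{i\pi/4-g\tau_0-iS/h}h^{-g}U_0+\mathrm{err}.\end{aligned}\tag{18}$$
Each error has the form $hb_1+1_Ih^{3/2}b_2e^{i\Sigma/h}$, where $b_1$, $b_2$ and their derivatives are $O^*(1)$. By (17), $\mathcal P$ maps any cutoff multiple of such an error to $O^*(h)$.

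*Matching.* Take
$$\gamma_1=-ie^{-i\pi g/2},\qquad\gamma_0=\gamma_1e^{-i\pi/4}h^g,\qquad\gamma_2=-h^{2g}e^{-i\pi g/2+g\tau_0+iS/h}.$$
By (18), both $\gamma_1U_1$ and $\gamma_2U_2$ have oscillatory part $\gamma_0U_0$. The real parts of their non-oscillatory terms are as follows.

| | left of $X_j$ | right of $X_j$ |
|---|---|---|
| $j=1$ | $0$ | $\pi d^{\,g}/\Gamma(1+g)$ |
| $j=2$ | $-\Gamma(g)h^{2g}e^{g\tau_0}\cos(S/h-\pi g)\,d^{-g}$ | $-\Gamma(g)h^{2g}e^{g\tau_0}\cos(S/h)\,d^{-g}$ |

The two entries on $I$ are the same multiple of $e^{-g\tau}$ exactly when
$$\pi g=-\Gamma(1+g)^2e^{-2g(\ell-\tau_0)}\cos(S/h-\pi g).\tag{19}$$
At $g=0.4\log\ell/\ell$ the right side is $\asymp\ell^{-0.8}$, and at $g=0.6\log\ell/\ell$ it is $\asymp\ell^{-1.2}$. So (19) has a root between these values. Fix such a root.

The table now extends to a solution $\Phi_0$ of $W\Phi_0'+g\Phi_0=0$ on $\mathbb R\setminus\{X_1,X_2\}$ that vanishes outside $[X_1,X_3]$. It is nonnegative because $\cos(S/h)<0$, and it tends to $\pi$ locally uniformly on $I$. Just to the left of $X_3$ it is an $O^*(1)$ multiple of $e^{-g/(X_3-X)}$. So it is smooth at $X_3$, with derivatives $O^*(1)$.

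*Gluing.* Take fixed real cutoffs $\chi_1,\chi_2$, equal to $1$ near $X_1,X_2$ and supported where $W$ is linear. Put $\chi_0=1-\chi_1-\chi_2$ and
$$U=\sum_{j=0}^2\gamma_j\chi_jU_j,\qquad\Phi=\operatorname{Re}U+\chi_0\Phi_0.$$
By (17) and (18), $\operatorname{Re}\mathcal PU=W(\chi_1+\chi_2)'\Phi_0+O^*(h)$. Also,
$$((hD+W)\partial+g)(\chi_0\Phi_0)=W\chi_0'\Phi_0+O^*_{L^2}(h).$$
The main terms cancel.

It remains to replace $\mathcal P$ by the true operator, which adds $2ih\,\partial^2\Pi_-U$. For $\xi<0$ we have $\widehat{\chi_jU_j}(\xi)=O^*(\langle\xi\rangle^{-3})$. For $j=1,2$, this follows by convolving the Schwartz function $\hat\chi_j$ with the explicit distribution $\hat U_j$, which is supported in $[0,\infty)$. For $j=0$, it follows from nonstationary phase, because $\Sigma'\gtrsim1$ on the support. So the added term is $O^*(h)$ in $L^2$.

The sup bounds follow from (16) and the bounds $P_z,P_z'=O(1/|z|)$ on $[-1,1]$. Finally, near $X_j$, formula (16) gives $|\Phi-\Phi_0|=O^*(hd^{-2}+h^{1/2}d^{-1})$ for $d\ge\sqrt h$. The region $d\le\sqrt h$ contributes $O^*(h^{1/2})$ to the $L^1$ norm, as does $\chi_0U_0$. ∎

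*Proof of Theorem 2.* We may take $\theta=\frac34+\varepsilon$ with $0<\varepsilon\le\frac18$. Suppose the conclusion fails.

As long as $c\in[\frac12,2]$ and $A\ge-\frac12$, the decomposition (5) holds with $\|\eta\|\lesssim h^\theta$, and $W$ vanishes near $A$. Then (7) gives $|\dot c|+|\dot a-c|\lesssim h^{3/2}$. By continuity, $c=1+o(1)$ and $dA/ds=1+o(1)$ on all of $[0,2T_h]$. On this interval $f=\partial_y(vQ)$.

Let $\phi=\Phi(A+hy)$ and $Z=\langle\eta,\phi\rangle$, so that $Z(0)=0$. By (6),
$$\dot Z=-\langle\eta,(D+v)\phi_y\rangle+\langle Q\eta+\tfrac12\eta^2,\phi_y\rangle+\langle\alpha_1Q'-\sigma(yQ)',\phi\rangle-\langle vQ,\phi_y\rangle.$$
By Lemma 7, the first term is $hgZ+O^*(h^{3/2}\|\eta\|)$. On $\operatorname{supp}\phi$, the functions $Q$, $Q'$ and $(yQ)'$ are $O(h^2)$. So the second and third terms are $O^*(h^2\|\eta\|+h^{1/2}\|\eta\|^2+h^4)$.

The last term equals $-\int W\Phi'k\,dX$, where $k(X)=\vartheta(X)Q((X-A)/h)$. Here $\vartheta\in C_c^\infty(-\infty,-1)$ is fixed, nonnegative, and equal to $1$ on the supports of $\Phi$ and $\Phi_0$. The function $k$ and its derivatives are $O(h^2)$. By Lemma 7,
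$$-\int W\Phi'k=\int(g\Phi+hD\Phi')k+O^*(h^3)=g\int\Phi_0k+O^*(h^{5/2}).$$
The integral $\int\Phi_0k$ is nonnegative, and it is $\gtrsim h^2$ for $s\le1$. Hence, for some $c_0>0$,
$$\frac{dZ}{ds}\ge gZ+c_0gh\,1_{s\le1}-Ch^{1+\varepsilon}.$$
It follows that $e^{-gs}Z(s)\ge h/\ell$ for $s\ge1$. At $t=2T_h$ we have $e^{gs}\ge h^{-4/5}$, so $Z\ge h^{1/5}/\ell$. But $|Z|\le\|\eta\|\|\phi\|=O^*(h^{1/4})$, a contradiction. ∎

## 6. Weighted energies and proof of Theorem 3

### 6.1. Two coercive forms

**Lemma 8.** *If $w$ is real and orthogonal to $Q$ and $yQ$, then*
$$\langle Lw,w\rangle\gtrsim\|w\|_{H^{1/2}}^2,\qquad\langle Lw,(L+D)w\rangle\gtrsim\|w\|_{H^1}^2.$$

*Proof.* The first bound is in [Z]; we obtain both from (11). By scaling, take $c=1$. Then $\Pi w=\Theta k$ with $k\in L^2_+$, and $Q\Theta k\in L^2_+$. Hence
$$\Pi Lw=\Theta(D+1-R)k,\qquad\Pi(L+D)w=\Theta(2D+1)k.$$
Since $T_R\ge-\frac12$, we have $\langle Rk,k\rangle\le\langle Dk,k\rangle+\frac12\|k\|^2$. This gives $\langle Lw,w\rangle\ge\|k\|^2$.

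Since $R\le2$, we have $2|\langle Rk,Dk\rangle|\le2\|Dk\|^2+\langle Rk,k\rangle$. Therefore
$$\tfrac12\langle Lw,(L+D)w\rangle\ge3\langle Dk,k\rangle+\|k\|^2-2\langle Rk,k\rangle.$$
Sobolev embedding gives a second bound, $\langle Rk,k\rangle\le C\langle Dk,k\rangle+\frac14\|k\|^2$. A convex combination of the two bounds gives $\langle Rk,k\rangle\le\frac32\langle Dk,k\rangle+(\frac12-\epsilon_0)\|k\|^2$ for some $\epsilon_0>0$. So both forms control $\|w\|^2$. Ellipticity gives the stated norms. ∎

### 6.2. Weighted identities

A *weight* is a smooth real function with compactly supported derivative, evaluated at $hy$. For a weight $\vartheta$, as operators on $H^k$ with $|k|\le1$,
$$[D,\vartheta]=O(h),\qquad[\partial D,\vartheta]=2\vartheta_yD+O(h^2).$$
Indeed, $|\xi|$ is Lipschitz, so the Fourier kernels of the two error terms are bounded by $|\widehat{\vartheta_y}|$ and $C|\widehat{\vartheta_{yy}}|$. In particular, $\langle\vartheta^2w,Dw\rangle\ge-Ch\|w\|^2$.

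By (5), the inner products of $\vartheta\eta$ with $Q$ and $yQ$ are $O(h^{1/2}n)$. So Lemma 8 applies to $w=\vartheta\eta$, with an additive error $O(hn^2)$.

Let $F$ and $\omega$ be weights, with $\omega=0$ near $0$. Put
$$\mathcal E_F=\tfrac12\langle F\eta,(L+p)\eta\rangle-\tfrac16\int F\eta^3,\qquad M_\omega=\tfrac12\int\omega\eta^2,$$
$$z=(L+p)\eta-\tfrac12\eta^2,\qquad\kappa=c-W(A),\qquad\mathcal R=(h+n)^2n^2+h^4.$$
We claim that
$$\dot M_\omega=\tfrac12\int\omega v'\eta^2-\tfrac12\langle\omega_y\eta,(c+p+2D)\eta\rangle+\langle\omega\eta,f\rangle+O(\mathcal R),\tag{20}$$
$$\dot{\mathcal E}_F=-\tfrac12\int F_yz(z+D\eta)+\tfrac12\int F(\kappa v'+\dot\kappa-\dot c\,\partial_cQ)\eta^2+\langle F(v+\kappa)\eta,f\rangle+O(\mathcal R).\tag{21}$$

To prove (20), pair (6) with $\omega\eta$ and integrate by parts. Use (7), the commutator formula, and the fact that $Q$, $Q'$ and $(yQ)'$ are $O(y^{-2})$, with $|y|\gtrsim1/h$ on $\operatorname{supp}\omega$.

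To prove (21), note that $c+p=v+\kappa$ and $v_t=(\kappa+\alpha)v'$. The time dependence of the coefficients thus gives the second term. The gradient of $\mathcal E_F$ is $Fz+\frac12[D,F]\eta$. We pair it with each term of (6).

- The term $z_y$ gives the first term of (21), because $\partial[D,F]=F_yD+O(h^2)$ and $\|z\|_{H^{-1/2}}\lesssim n$.
- The term $\alpha\eta_y$ gives $O(|\alpha|n^2)$, after the derivative is moved onto the coefficients.
- For $G\in\{Q',(yQ)'\}$ we have $\langle L\eta,G\rangle=0$ and $\|(F-F(0))G\|_{H^1}+\|pG\|\lesssim h$. So the modulation terms give $O((h^3+n^2)(hn+n^2))$.
- The term $f$ gives $\langle F(c+p)\eta,f\rangle+O(h^3n)$.

All these errors are $O(\mathcal R)$, which proves (21).

Fix a small $r>0$, and a weight $0\le\omega_1\le1$ that vanishes near $0$ and equals $1$ outside $[-r/2,r/2]$. Then $|p|\lesssim r+\omega_1$. By Lemma 8, $\mathcal E_1+\Lambda M_{\omega_1}\asymp n^2$ for a large constant $\Lambda$. By (20) and (21), its time derivative is $O(hn^2+h^4)$. Hence, for every $W$ and on every admissible interval,
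$$n\lesssim h^{3/2}e^{\mu ht}.\tag{22}$$
This supplies the first bound in (3).

### 6.3. Monotonicity for $W\ge0$

Let $0\le\chi\le1$ be a weight equal to $1$ on $[-r/2,r/2]$, and let $\inf F>0$. Put
$$\omega=F(1-\chi),\qquad b=v+\kappa\chi,\qquad\mathcal F=\mathcal E_F-\kappa M_\omega.$$
By (20) and (21), $\dot{\mathcal F}=\mathcal D+\langle Fb\eta,f\rangle+O(\mathcal R)$, where
$$2\mathcal D=-\int F_yz(z+D\eta)+\kappa\langle\omega_y\eta,(c+p+2D)\eta\rangle+\int F\big[\chi(\kappa v'+\dot\kappa)-\dot c\,\partial_cQ\big]\eta^2.$$
We now choose $F$, $\chi$ and a time $s_*=O(1)$ such that, for $s\ge s_*$,
$$\mathcal D\le C\mathcal R,\qquad b\gtrsim v+1_{|hy|\le r/2}.\tag{23}$$

*Case $W(0)<\frac12$.* By (4), $\dot a\gtrsim1$. Choose $s_*$ so that $\operatorname{supp}W\subset(-\infty,A-2)$ for $s\ge s_*$. Take $F=1$. Let $\chi$ increase from $0$ to $1$ on $[-2,-1]$, with $\chi'$ the square of a smooth function.

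Then $\kappa=c$, $\dot c=O(h^3+n^2)$, and $v=0$ on $\operatorname{supp}\chi$. The first term of $2\mathcal D$ vanishes, the second is at most $Ch^2n^2$, and the third is $O(\mathcal R)$. Since $b=v+c\chi$, (23) holds.

*Case $W(0)>\frac12$.* Now $\mathcal H(A,c)<0$, so $\kappa<c/2$. Take $s_*=0$ and $\chi\in C_c^\infty(-r,r)$. Then $b=(1-\chi)v+\chi(c+p)$ has the required lower bound.

Choose $F$ with $F'=G^2$, where $G\in C_c^\infty(-2r,2r)$, and with $F=e^{KX}$ on $[-r,r]$. Let $w=G\eta$. We have $F=G^2/K$ on $[-r,r]$, $|p|\lesssim r$ on $\operatorname{supp}w$, and $|\dot\kappa|+|\dot c|\lesssim h$. Commute $G$ with $D$ and use $\|\eta w\|\lesssim n\|w\|_{H^1}$. This gives
$$2\mathcal D\le-h\mathcal B(w)+h\big(Cr+C_rK^{-1}+o(1)\big)\|w\|_{H^1}^2+C_{r,K}h^2n^2,$$
where $o(1)\to0$ as $h\to0$, and
$$\mathcal B(w)=\langle Lw,(L+D)w\rangle-\kappa\langle(1-\chi)w,(c+2D)w\rangle.$$

Take weights with $\vartheta_1^2+\vartheta_2^2=1$, where $\vartheta_1=1$ near $0$ and $\operatorname{supp}\vartheta_1\subset[-r/2,r/2]$. With $w_j=\vartheta_jw$,
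$$\mathcal B(w)=\langle Lw_1,(L+D)w_1\rangle+\big\langle(D+c-\kappa(1-\chi))w_2,(2D+c)w_2\big\rangle+O(h)\|w\|_{H^1}^2.$$
Apply Lemma 8 to the first term. In the second, use $c-\kappa(1-\chi)\ge c/2$. We obtain $\mathcal B(w)\ge c_1\|w\|_{H^1}^2-C_{r,K}hn^2$, with $c_1>0$ depending only on $J$. Choosing $r$ small, then $K$ large, and then $h$ small proves (23).

### 6.4. Conclusion

Assume, as a bootstrap hypothesis, that $n\le h^{15/16}$ and $s\le h^{-1/4}$. Then $\mathcal R/h\lesssim h^{7/8}n^2+h^3$. Put
$$\mathfrak e^2=\|D^{1/2}\eta\|^2+\int b\eta^2.$$
With $\vartheta_j$ as above and $\eta_j=\vartheta_j\sqrt F\,\eta$, in both cases
$$2\mathcal F=\langle(L+p)\eta_1,\eta_1\rangle+\langle(D+b)\eta_2,\eta_2\rangle+O(hn^2+n^3).$$
Apply Lemma 8 to $\eta_1$, recombine the two pieces, and use $\langle F\eta,D\eta\rangle\ge\frac12(\inf F)\|D^{1/2}\eta\|^2-Chn^2$. Together with (23), this gives
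$$\mathfrak e^2\le C\mathcal F+C'h^{7/8}n^2,\qquad\frac{d\mathcal F}{ds}\le C\big(h^{3/2}\mathfrak e+h^{7/8}n^2+h^3\big).$$

Since $W\ge0$ and $W''$ is bounded, $|W'|\lesssim\sqrt W$. So $\int|v'|\eta^2\lesssim h\,\mathfrak e\,n$. Then (20) and (23) give
$$n^2\lesssim\mathfrak e^2+M_{\omega_1},\qquad\Big|\frac{dM_{\omega_1}}{ds}\Big|\lesssim(\mathfrak e+h^{3/2})n+h^{7/8}n^2+h^3.$$

By (22), $n\lesssim h^{3/2}$ on $[0,s_*]$. Integrate both pairs of inequalities from $s_*$, and let stars denote suprema over $[s_*,s]$. We get
$$\mathfrak e^*\lesssim(1+s)h^{3/2}+(1+s)^{1/2}h^{7/16}n^*,\qquad n^*\lesssim(1+s)(\mathfrak e^*+h^{3/2}).$$
Since $(1+s)^{3/2}h^{7/16}\lesssim h^{1/16}$, it follows that $n^*\lesssim(1+s)^2h^{3/2}\lesssim h$. This improves the bootstrap hypothesis and proves Theorem 3. ∎
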